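\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Co}{\mathscr{C}}
\newcommand{\Ds}{\mathscr{D}}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lie}[1]{\mathrm{Lie}_{#1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{question}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Improving the Regularity of Vector Fields by an Integrating Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
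\maketitle

\begin{abstract}
Let $\alpha,\beta>0$. Street and Yao characterized the spanning families of
Zygmund--H\"older $\Co^\alpha$ vector fields that become $\Co^\beta$ in suitable
coordinates. We give a short proof of their theorem, for all exponents and with
all four of its equivalent conditions. The coordinates come from a matrix
integrating factor for the dual coframe, and this factor is the sum of a Neumann
series. No nonlinear equation and no boundary value problem is needed.
\end{abstract}

\section{Introduction}

Let $\Mf$ be an $n$-dimensional manifold of Zygmund--H\"older class
$\Co^{\alpha+1}$, where $\alpha>0$, and suppose that the $\Co^\alpha_\loc$ vector
fields $X_1,\dots,X_q$ span each of its tangent spaces. Some of the roughness of
these vector fields may be due only to the coordinates in which they are written.

\begin{question}\label{Q}
Given $\beta>0$ and $p\in\Mf$, how can one tell from $X_1,\dots,X_q$ whether some
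chart around $p$ makes all of them $\Co^\beta$?
\end{question}

For $\alpha>1$ and $\beta>2$ the answer is due to Street \cite{Street}, building
on work of Stovall and Street \cite{SS}. Street and Yao \cite[Theorem 3.1]{SY}
settled the general case. The purpose of this paper is to give a simpler proof of
their theorem, which is restated as Theorem \ref{Thm::Main}. We take as known only
the four classical facts about Zygmund--H\"older spaces listed in Section
\ref{Sec::Classical}. No result of \cite{SY} is assumed.

\subsection{Informal Description of the Proof}

Take $q=n$ and $\alpha<\beta\le\alpha+1$, and let $\lambda^1,\dots,\lambda^n$ be
the coframe dual to $X_1,\dots,X_n$. The heart of the theorem is that a
$\Co^\beta$ chart exists as soon as $d\lambda^j\in\Co^{\beta-1}$ for every $j$.

In a new chart $F=(F^1,\dots,F^n)$ the coefficients of $X_j$ are the functions
$m^i_j=X_jF^i$. Since $\beta\le\alpha+1$, whether a \emph{function} is $\Co^\beta$
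does not depend on the chart. So we may stay in the old chart and look for an
invertible $\Co^\beta$ matrix $(m^i_j)$ with
\begin{equation}\label{Eqn::IntFactor}
  dF^i=\sum_{j=1}^n m^i_j\lambda^j .
\end{equation}
This problem is linear. After a dilation and a cutoff, $\lambda^j=dx^j+a^j$ with
$a^j$ small. Let $P$ be an operator with constant coefficients that changes a
$1$-form by an exact form and makes it one derivative smoother than its exterior
derivative. Then \eqref{Eqn::IntFactor} holds for some $F$ if the $1$-forms
$m^i=\sum_j m^i_j\,dx^j$ solve
\[
  m^i+P\Big(\sum_j m^i_ja^j\Big)=dx^i .
\]
The forms $a^j$ are only $\Co^\alpha$, but an elementary commutator estimate shows
that the second term is a small operator on $\Co^\beta$. Hence a Neumann series
solves the equation directly in the space we want. Larger $\beta$ are reached by
repeating this step.

\subsection{Relation to Earlier Results}

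The proof in \cite{SY}, part of which also appears in Yao's thesis \cite{Yao},
adapts a method of Malgrange \cite{Mal} and is related to the harmonic coordinates
of DeTurck and Kazdan \cite{DK}. It constructs $F$ from a Dirichlet problem with
rough coefficients, estimates $F^{-1}$ up to the boundary, and carries the bounds
on $d\lambda^j$ to the new chart with paraproducts. It then shows that the
transformed coframe solves a nonlinear elliptic system, and obtains its regularity
by comparing fixed points in two spaces. Here these steps are replaced by Lemma
\ref{Lem::Product} and Theorem \ref{Thm::Key}. We also treat the three
regularity conditions of the theorem in a single induction.

Several ingredients are kept from \cite{SY}: the definitions, the use of the dual
coframe, the splitting of a form into a smoother part and an exact part, the
dilation, and the comparison of adapted and classical spaces one derivative at a
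time. Lemma \ref{Lem::Product} for closed forms is implicit in the paraproduct
argument of \cite[Section 4]{SY}, and is akin to the Jacobian estimates of
\cite{BN}. Our proof of it is a mollifier commutator argument of the kind used in
\cite{CET}. The Neumann series is modeled on the classical solution of the
Beltrami equation \cite[Chapter V]{Ahl}. The idea of finding regularizing
coordinates from a linear system for their Jacobian was used by Reintjes and
Temple \cite{RT}, for affine connections in Sobolev spaces.

\subsection{Qualitative and Quantitative Statements}

Question \ref{Q} and Theorem \ref{Thm::Main} are qualitative. Section 9 of
\cite{SY} proves a separate theorem, with estimates that are invariant under
diffeomorphisms. We do not discuss that theorem.

\section{Function Spaces}

\subsection{Classical Zygmund--H\"older spaces}\label{Sec::Classical}

Let $(\varphi_k)_{k\ge0}$ be the Schwartz kernels of a Littlewood--Paley
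decomposition on $\R^n$, with
$\varphi_k(x)=2^{(k-1)n}\varphi_1(2^{k-1}x)$ for $k\ge1$. For $s\in\R$, the space
$\Co^s=B^s_{\infty,\infty}(\R^n)$ has the norm
\[
  \|f\|_s=\sup_{k\ge0}2^{ks}\|\varphi_k*f\|_{L^\infty}.
\]
On a ball $B$, $\Co^s(B)$ is the space of restrictions, with the quotient norm.
The unit ball is $\Ball^n$. On an open set $U$, we write $f\in\Co^s_\loc$ if
$\chi f\in\Co^s$ for all $\chi\in C_c^\infty(U)$, and we put
$\Co^{0+}_\loc=\bigcup_{\eps>0}\Co^\eps_\loc$. For vector fields and forms these
notions apply to each coefficient. We use the following standard facts.

\begin{enumerate}[label=(Z\arabic*)]
\item\label{Z1} Let $0<s<N$ with $N$ an integer, and let $\Omega$ be $\R^n$ or a
ball. Then $\Co^s(\Omega)$ consists of the continuous $f$ for which
$\sup|f|+\sup|h|^{-s}|\Delta_h^Nf(x)|$ is finite, and this is an equivalent norm.
Here $\Delta_h^N$ is the $N$-th difference, $h\neq0$, and $x,x+Nh\in\Omega$. See
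\cite[Section 2.5.7]{T1} and \cite[Theorem 1.118]{T3}.

\item\label{Z2} For all $s\in\R$, the operators $\partial_k:\Co^s\to\Co^{s-1}$ and
$G:=(1-\sum_k\partial_k^2)^{-1}:\Co^s\to\Co^{s+2}$ are bounded. See
\cite[Theorem 2.3.8]{T1}.

\item\label{Z3} If $r+s>0$, multiplication is a bounded bilinear map
$\Co^r\times\Co^s\to\Co^{\min\{r,s\}}$. See \cite[Section 2.8]{T1} or
\cite[Theorems 2.82 and 2.85]{BCD}.

\item\label{Z4} Let $\gamma>0$, and let $\Phi$ be a $\Co^{\gamma+1}_\loc$ map
between open subsets of $\R^n$. For $0<s\le\gamma+1$, the map
$f\mapsto f\circ\Phi$ is continuous on $\Co^s_\loc$. Near a point where
$\nabla\Phi$ is invertible, $\Phi$ has a $\Co^{\gamma+1}_\loc$ inverse. The
reciprocal of a nonvanishing $\Co^\gamma_\loc$ function is $\Co^\gamma_\loc$. See
\cite[Lemmas 5.7--5.9]{Street}.
\end{enumerate}

In particular $\Co^s_\loc\subset C^1\subset\Co^1_\loc$ for $s>1$, and the inverse
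of an invertible $\Co^\gamma_\loc$ matrix is $\Co^\gamma_\loc$. Applying \ref{Z2}
to $\chi f=G(\chi f-\sum_k\partial_k^2(\chi f))$ gives
\begin{equation}\label{Eqn::Grad}
  f\in\Co^s_\loc\iff f,\partial_1f,\dots,\partial_nf\in\Co^{s-1}_\loc .
\end{equation}

Mollification commutes with derivatives, and the mollifications of
$f\in\Co^s_\loc$ converge to $f$ in $\Co^{s'}_\loc$ for each $s'<s$. The condition
in \ref{Z3} survives a small decrease of both exponents. Thus every product is the
limit of the products of the mollifications. It follows that associativity, the
Leibniz rule and Cartan's formula hold whenever all the products in them are
covered by \ref{Z3}. We use this without further mention.

For example, let $X\in\Co^\gamma_\loc$ be a vector field with $\gamma>0$, and let
$T\in\Co^t_\loc$ with $t>\max\{0,1-\gamma\}$. The Lie derivative $\Lie XT$ is
$XT$, $[X,T]$ or $d\iota_XT+\iota_XdT$, according as $T$ is a function, a vector
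field or a form. In each case
\begin{equation}\label{Eqn::Lie}
  \Lie XT=XT+\nabla X\cdot T,
\end{equation}
where $XT$ is taken coefficient by coefficient, and $\nabla X\cdot T$ is a
bilinear expression with constant coefficients that is absent for functions.

By \ref{Z3} and \ref{Z4}, $\Co^{\alpha+1}_\loc$ diffeomorphisms preserve
$\Co^t_\loc$ functions for $0<t\le\alpha+1$, and $\Co^t_\loc$ vector fields and
forms for $0<t\le\alpha$. The next lemma, proved in Section \ref{Sec::Revisited},
supplies the rest of the invariance needed for the definitions.

\begin{lemma}\label{Lem::Invariance}
Let $\alpha>0$, let $\Phi$ be a $\Co^{\alpha+1}_\loc$ diffeomorphism between open
subsets of $\R^n$, and let $\theta\in\Co^{0+}_\loc$ be a $1$-form.
\begin{enumerate}[(i)]
\item If $0<s\le1$ and $d\theta\in\Co^{s-1}_\loc$, then
$d\Phi^*\theta\in\Co^{s-1}_\loc$.
\item If $d\theta\in\Co^{0+}_\loc$, then $d\Phi^*\theta=\Phi^*d\theta$.
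\item The pullback of vector fields and $1$-forms extends to a continuous map on
$\Co^t_\loc$ for $-\min\{\alpha,1\}<t\le0$. If $\alpha>\frac12$, then
$\Phi^*\Lie XT=\Lie{\Phi^*X}\Phi^*T$ for every vector field
$X\in\Co^\alpha_\loc$ and every vector field or $1$-form $T\in\Co^{1/2}_\loc$.
\end{enumerate}
\end{lemma}

\subsection{Zygmund--H\"older spaces adapted to vector fields}

Let $\Mf$ and $X_1,\dots,X_q$ be as in the introduction. A \emph{chart} always
belongs to the maximal $\Co^{\alpha+1}$ atlas of $\Mf$. The following classes are
defined on any open subset of $\Mf$. By Lemma \ref{Lem::Invariance}, membership in
them may be tested in any charts.

\begin{defn}\label{Defn::Adapted}
Each class is defined by recursion on $\beta$, and $j$ ranges over $1,\dots,q$.
\begin{enumerate}[(i)]
\item \emph{Functions.} For $0<\beta\le1$, put
$\Co^\beta_{X,\loc}=\Co^\beta_\loc$. For $\beta>1$, $f\in\Co^\beta_{X,\loc}$ means
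that $f\in C^1$ and $f,X_jf\in\Co^{\beta-1}_{X,\loc}$.

\item \emph{Vector fields and $1$-forms, when $\alpha>\frac12$.} For
$-\frac12<\beta\le\frac12$, put $\Co^\beta_{X,\loc}=\Co^\beta_\loc$. For
$\beta>\frac12$, $T\in\Co^\beta_{X,\loc}$ means that $T\in\Co^{1/2}_\loc$ and
$T,\Lie{X_j}T\in\Co^{\beta-1}_{X,\loc}$.

\item \emph{Differentials.} Let $\theta\in\Co^{0+}_\loc$ be a $1$-form. For
$0<\beta\le1$, $\theta\in\Ds^\beta_X$ means that $d\theta\in\Co^{\beta-1}_\loc$ in
charts. For $\beta>1$, it means that $d\theta\in\Co^{0+}_\loc$ and
$\theta,\iota_{X_j}d\theta\in\Ds^{\beta-1}_X$. When $\theta\in\Ds^\beta_X$, we say
that $d\theta$ \emph{has regularity} $\Co^{\beta-1}_{X,\loc}$.
\end{enumerate}
\end{defn}

\begin{rmk}
These are the definitions of \cite[Section 2.2]{SY}, for the objects and exponents
that occur in the theorem. There, the recursion in (iii) omits the requirement
$\theta\in\Ds^{\beta-1}_X$ when $1<\beta\le2$, and the requirement
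$d\theta\in\Co^{0+}_\loc$ when $\beta>2$. In both ranges the omitted requirement
follows from the other one, so the definitions agree.
\end{rmk}

\section{The Main Result}

\begin{thm}[Street--Yao]\label{Thm::Main}
Let $\alpha,\beta>0$. Suppose that $\Mf$ is an $n$-dimensional $\Co^{\alpha+1}$
manifold whose tangent spaces are spanned by the $\Co^\alpha_\loc$ vector fields
$X_1,\dots,X_q$. Let $p\in\Mf$, number the vector fields so that $X_1,\dots,X_n$
are a frame near $p$, and let $\lambda^1,\dots,\lambda^n$ be the dual coframe. Put
$b^j_k=\langle\lambda^j,X_k\rangle$. Then {\rm(a)} and {\rm(b)} are equivalent.
\begin{enumerate}[(a)]
\item Some $\Co^{\alpha+1}_\loc$ diffeomorphism $\Phi$ from $\Ball^n$ onto a
neighborhood of $p$ satisfies $\Phi(0)=p$ and $\Phi^*X_k\in\Co^\beta(\Ball^n)$ for
$1\le k\le q$.
\item Near $p$, $d\lambda^j$ has regularity $\Co^{\beta-1}_{X,\loc}$ and
$b^j_k\in\Co^\beta_{X,\loc}$, for $1\le j\le n$ and $n<k\le q$.
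\end{enumerate}
When $\alpha>\frac12$, they are also equivalent to each of the following.
\begin{enumerate}[(a),start=3]
\item Near $p$, $\lambda^j\in\Co^\beta_{X,\loc}$ and
$b^j_k\in\Co^\beta_{X,\loc}$, for $1\le j\le n$ and $n<k\le q$.
\item Near $p$, $X_k\in\Co^\beta_{X,\loc}$ for $1\le k\le q$.
\end{enumerate}
\end{thm}

\section{Classical Function Spaces, Revisited}\label{Sec::Revisited}

In this section $\gamma>0$ and $0<s\le\gamma+1$. For a $1$-form $\theta$ on $\R^n$
write
\[
  \|\theta\|_{\gamma,s}=\|\theta\|_\gamma+\|d\theta\|_{s-1}.
\]
If $\theta\in\Co^\gamma_\loc$, $d\theta\in\Co^{s-1}_\loc$ and $\chi$ is a smooth
cutoff, then $\|\chi\theta\|_{\gamma,s}<\infty$. Indeed,
$d(\chi\theta)=d\chi\wedge\theta+\chi\,d\theta$ and $\Co^\gamma\subseteq\Co^{s-1}$.

\begin{lemma}\label{Lem::Product}
For functions $f$ and $1$-forms $\theta$ on $\R^n$, we have
$\|d(f\theta)\|_{s-1}\lesssim\|f\|_s\|\theta\|_{\gamma,s}$.
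\end{lemma}

\begin{proof}
If $s\ge1$, then $d(f\theta)=df\wedge\theta+f\,d\theta$, and \ref{Z3} bounds both
terms in $\Co^{s-1}$. If $s<1$, move the derivative onto the kernel $\varphi_k$
and split $f(y)$ as $f(x)+(f(y)-f(x))$:
\[
  \big(\varphi_k*d(f\theta)\big)(x)=f(x)\,(\varphi_k*d\theta)(x)
  +\int\big(f(y)-f(x)\big)\,(d\varphi_k)(x-y)\wedge\theta(y)\,dy .
\]
The first term is at most $2^{k(1-s)}\|f\|_{L^\infty}\|d\theta\|_{s-1}$. By
\ref{Z1}, the second is at most a constant times
\[
  \|f\|_s\|\theta\|_{L^\infty}\int|z|^s|\nabla\varphi_k(z)|\,dz
  \lesssim2^{k(1-s)}\|f\|_s\|\theta\|_\gamma .\qedhere
\]
\end{proof}

\begin{lemma}\label{Lem::Split}
There are linear operators $P$ and $Q$ such that every $1$-form $\theta$ on $\R^n$
with $\|\theta\|_{\gamma,s}<\infty$ satisfies
\[
  \theta=P\theta+dQ\theta,\qquad
  \|P\theta\|_s\lesssim\|\theta\|_{\gamma,s},\qquad
  \|Q\theta\|_{\gamma+1}\lesssim\|\theta\|_\gamma .
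\]
\end{lemma}

\begin{proof}
For $\theta=\sum_j\theta_j\,dx^j$ set
\[
  (P\theta)_j=G\Big(\theta_j-\sum_k\partial_k(\partial_k\theta_j-\partial_j\theta_k)\Big),
  \qquad Q\theta=-G\sum_k\partial_k\theta_k .
\]
Then $(P\theta)_j+\partial_jQ\theta=G(1-\sum_k\partial_k^2)\theta_j=\theta_j$. The
functions $\partial_k\theta_j-\partial_j\theta_k$ are the coefficients of
$d\theta$, so both bounds follow from \ref{Z2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem::Invariance}]
All the assertions are local, so we may insert cutoffs.

(i) By Lemma \ref{Lem::Split}, locally $\theta=\rho+du$ with $\rho\in\Co^s$ and
$u\in C^1$. Hence
$\Phi^*\theta=\sum_j(\rho_j\circ\Phi)\,d\Phi^j+d(u\circ\Phi)$. The last term is
closed. For the others, $\rho_j\circ\Phi\in\Co^s_\loc$ and $d\Phi^j$ is a closed
$\Co^\alpha_\loc$ form, so Lemma \ref{Lem::Product} applies with $\gamma=\alpha$.

(ii) The identity holds when $\theta$ and $\Phi$ are smooth. Approximate $\Phi$ by
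its mollifications, which converge locally in $C^1$. Then approximate $\theta$ by
its mollifications, which converge locally uniformly together with their exterior
derivatives.

(iii) By \ref{Z2}, a function $f\in\Co^t$ can be written as
$g_0+\sum_j\partial_jg_j$, with $g_0=Gf$ and $g_j=-\partial_jGf$ in $\Co^{t+1}$.
Put $A=(\nabla\Phi)^{-1}\in\Co^\alpha_\loc$. For smooth $f$ the chain rule gives
\[
  f\circ\Phi=g_0\circ\Phi+\sum_{j,k}A^k_j\,\partial_k(g_j\circ\Phi).
\]
Since $0<t+1\le1$ and $t+\alpha>0$, facts \ref{Z2}--\ref{Z4} show that the right
side is a continuous map from $\Co^t$ to $\Co^t_\loc$. It defines $f\circ\Phi$ in
general, as the limit of the pullbacks of the mollifications of $f$. For vector
fields and $1$-forms we multiply in addition by $A$ or $\nabla\Phi$, using
\ref{Z3}.

Now let $\alpha>\frac12$, and choose $\frac12<r<\min\{\alpha,1\}$ and
$1-r<t<\frac12$. The identity for Lie derivatives holds when $X$, $T$ and $\Phi$
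are smooth. First keep $X$ and $T$ smooth and mollify $\Phi$. The pullbacks of $X$
and $T$ converge in $\Co^r_\loc$ and $2r>1$, so the identity passes to the limit.
Then fix $\Phi$ and mollify $X$ and $T$. These converge in $\Co^r_\loc$ and
$\Co^t_\loc$, so both sides converge in $\Co^{t-1}_\loc$, because $t-1>-r$.
\end{proof}

\section{The Key Estimate}

Throughout this section $0<\gamma\le s\le\gamma+1$. We first construct the
integrating factor for a coframe close to $dx^1,\dots,dx^n$.

\begin{thm}\label{Thm::Key}
There is $c=c(n,\gamma,s)>0$ with the following property. If $a^1,\dots,a^n$ are
$1$-forms on $\R^n$ with $\eps:=\sum_j\|a^j\|_{\gamma,s}\le c$, then there are an
everywhere invertible matrix $(m^i_j)\in\Co^s$ and functions
$u^i\in\Co^{\gamma+1}$ such that
\[
  \sum_{j=1}^n m^i_j\,(dx^j+a^j)=d(x^i+u^i),\qquad1\le i\le n .
\]
\end{thm}

\begin{proof}
For a $1$-form $m=\sum_jm_j\,dx^j\in\Co^s$, put $Lm=P(\sum_jm_ja^j)$. By \ref{Z3}
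and Lemma \ref{Lem::Product},
$\|m_ja^j\|_{\gamma,s}\lesssim\|m_j\|_s\|a^j\|_{\gamma,s}$. So Lemma
\ref{Lem::Split} gives
\[
  \|Lm\|_s\le C\eps\|m\|_s,\qquad C=C(n,\gamma,s).
\]
If $Cc\le\frac12$, the series
\[
  m^i=\sum_{l=0}^\infty(-L)^l\,dx^i
\]
converges in $\Co^s$, and it satisfies $m^i+Lm^i=dx^i$ and
$\|m^i-dx^i\|_s\lesssim\eps$. For small $c$ the matrix $(m^i_j)$ is therefore
uniformly close to the identity, and hence invertible. Put
$u^i=Q(\sum_jm^i_ja^j)\in\Co^{\gamma+1}$. By Lemma \ref{Lem::Split},
\[
  \sum_jm^i_j\,(dx^j+a^j)=m^i+Lm^i+du^i=dx^i+du^i.\qedhere
\]
\end{proof}

A dilation removes the smallness assumption.

\begin{cor}\label{Cor::Key}
Let $\lambda^1,\dots,\lambda^n$ be a $\Co^\gamma_\loc$ coframe near $0\in\R^n$
with $d\lambda^j\in\Co^{s-1}_\loc$ for all $j$. Then, on a neighborhood of $0$,
there are a $\Co^{\gamma+1}_\loc$ diffeomorphism $F$ onto an open set and
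functions $m^i_j\in\Co^s_\loc$ such that $dF^i=\sum_jm^i_j\lambda^j$.
\end{cor}

\begin{proof}
Taking constant linear combinations and inserting a cutoff, we may assume that
$\lambda^j(0)=dx^j$ and $\|\lambda^j\|_{\gamma,s}<\infty$. For a $1$-form
$\omega$ and $0<\kappa<1$, let $\omega_\kappa$ be the $1$-form with coefficients
$\omega_l(\kappa x)-\omega_l(0)$. If $\omega\in\Co^t$ with $t>0$, then by \ref{Z1}
\begin{equation}\label{Eqn::Scale}
  \|\omega_\kappa\|_{\Co^t(2\Ball^n)}\lesssim
  \sup_{|x|<2\kappa}|\omega(x)-\omega(0)|+\kappa^t\|\omega\|_t
  \longrightarrow0\qquad\text{as }\kappa\to0 .
\end{equation}
Fix $\chi\in C_c^\infty(2\Ball^n)$ equal to $1$ on $\Ball^n$, and set
$a^j=\chi\lambda^j_\kappa$. The form $\rho^j=P\lambda^j$ lies in $\Co^s$ and has
$d\rho^j=d\lambda^j$. Consequently
$da^j=d\chi\wedge\lambda^j_\kappa+\chi\,d(\rho^j_\kappa)$, and
\[
  \|a^j\|_{\gamma,s}\lesssim\|\lambda^j_\kappa\|_{\Co^\gamma(2\Ball^n)}
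  +\|\rho^j_\kappa\|_{\Co^s(2\Ball^n)} .
\]
By \eqref{Eqn::Scale}, Theorem \ref{Thm::Key} applies for small $\kappa$; let $m$
and $u$ be given by it. On $\Ball^n$, the coefficients of $dx^j+a^j$ at $x$ are
those of $\lambda^j$ at $\kappa x$. Thus $F(x)=x+\kappa u(x/\kappa)$ satisfies
$dF^i=\sum_jm^i_j(x/\kappa)\lambda^j$ for $|x|<\kappa$. In particular
$\nabla F(0)$ is invertible, and \ref{Z4} finishes the proof.
\end{proof}

\section{Function Spaces Along Vector Fields, Revisited}

\begin{lemma}\label{Lem::Monotone}
Each of the classes in Definition \ref{Defn::Adapted} decreases as $\beta$
increases.
\end{lemma}

\begin{proof}
Let $\beta_0$ be the exponent above which the recursion is used, so that
$\beta_0=1$ or $\frac12$, and compare the exponents $s\le\beta$. If
$\beta\le\beta_0$, the inclusion is classical. If $s\le\beta_0<\beta$, it follows
from the requirement $f\in C^1$, $T\in\Co^{1/2}_\loc$ or
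$d\theta\in\Co^{0+}_\loc$. If $s>\beta_0$, the recursion reduces it to the pair
$s-1\le\beta-1$.
\end{proof}

\begin{lemma}\label{Lem::Lie}
Let $\gamma>0$, and let $Y_1,\dots,Y_r$ be $\Co^\gamma_\loc$ vector fields that
span at each point of an open subset of $\R^n$. Let $s,t>\max\{0,1-\gamma\}$ and
$s\le t+1$. Suppose that $T\in\Co^t_\loc$ is either a function and
$s\le\gamma+1$, or a vector field or form and $s\le\gamma$. Then
$T\in\Co^s_\loc$ if and only if $\Lie{Y_j}T\in\Co^{s-1}_\loc$ for all $j$.
\end{lemma}

\begin{proof}
The term $\nabla Y_j\cdot T$ in \eqref{Eqn::Lie}, when present, lies in
$\Co^{\min\{\gamma-1,t\}}_\loc\subseteq\Co^{s-1}_\loc$. So we may replace
$\Lie{Y_j}T$ by $Y_jT$. Locally, the $Y_j$ and the $\partial_k$ are linear
combinations of one another with $\Co^\gamma_\loc$ coefficients. Multiplication by
such coefficients preserves $\Co^{s-1}_\loc$, since $-\gamma<s-1\le\gamma$. Hence
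all $Y_jT$ lie in $\Co^{s-1}_\loc$ exactly when all $\partial_kT$ do. As
$T\in\Co^{s-1}_\loc$, the lemma follows from \eqref{Eqn::Grad}.
\end{proof}

Call a chart \emph{$\gamma$-regular} if $X_1,\dots,X_q$ are $\Co^\gamma_\loc$ in
it. Every chart is $\alpha$-regular.

\begin{prop}\label{Prop::Compare}
In a $\gamma$-regular chart with $\gamma\ge\alpha$, the following hold.
\begin{enumerate}[(i)]
\item For functions, $\Co^s_{X,\loc}=\Co^s_\loc$ if $0<s\le\gamma+1$.
\item For vector fields and $1$-forms, $\Co^s_{X,\loc}=\Co^s_\loc$ if
$\alpha>\frac12$ and $-\frac12<s\le\gamma$.
\item For $1$-forms $\theta\in\Co^{0+}_\loc$ and $0<s\le\lfloor\gamma\rfloor+1$,
we have $\theta\in\Ds^s_X$ if and only if $d\theta\in\Co^{s-1}_\loc$.
\end{enumerate}
\end{prop}

\begin{proof}
For $s\le1$ in (i) and (iii), and for $s\le\frac12$ in (ii), these are the
definitions. For larger $s$ we may assume the assertion for $s-1$.

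(i) Now $f\in\Co^s_{X,\loc}$ says that $f\in C^1\cap\Co^{s-1}_\loc$ and
$X_jf\in\Co^{s-1}_\loc$ for all $j$. By Lemma \ref{Lem::Lie} with
$t=\max\{1,s-1\}$, this is equivalent to $f\in\Co^s_\loc$.

(ii) Now $T\in\Co^s_{X,\loc}$ says that $T\in\Co^t_\loc$, where
$t=\max\{\frac12,s-1\}$, and $\Lie{X_j}T\in\Co^{s-1}_\loc$ for all $j$. Lemma
\ref{Lem::Lie} applies because $1-\gamma<\frac12$.

(iii) Since $s>1$, we have $\gamma\ge1$. Put $\omega=d\theta$. Now
$\theta\in\Ds^s_X$ says that $\omega\in\Co^t_\loc$ for some $t>0$ with
$t\ge s-2$, and $d\iota_{X_j}\omega\in\Co^{s-2}_\loc$ for all $j$. As $\omega$ is
closed, $d\iota_{X_j}\omega=\Lie{X_j}\omega$. By Lemma \ref{Lem::Lie}, with $s-1$
in place of $s$, these conditions are equivalent to $\omega\in\Co^{s-1}_\loc$.
\end{proof}

\section{The Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{Thm::Main}]
Restricting to a small ball and rescaling, we see that (a) holds exactly when
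there is a $\beta$-regular chart around $p$. We shrink charts freely. In a
$\gamma$-regular chart the $\lambda^j$ and $b^j_k$ are $\Co^\gamma_\loc$, by
\ref{Z3} and \ref{Z4}.

Suppose (a) holds. In a $\beta$-regular chart, $X_k$, $\lambda^j$ and $b^j_k$ are
$\Co^\beta_\loc$, and $d\lambda^j$ is $\Co^{\beta-1}_\loc$. Proposition
\ref{Prop::Compare}, with $\gamma=\max\{\alpha,\beta\}$ and $s=\beta$, gives (b).
It also gives (c) and (d) when $\alpha>\frac12$.

Conversely, suppose that (b) holds, or that $\alpha>\frac12$ and (c) or (d) holds.
Take a $\gamma$-regular chart centered at $p$ with $\alpha\le\gamma<\beta$, and
put
\[
  s=\min\{\beta,\lfloor\gamma\rfloor+1\},\qquad\text{so that }\gamma<s\le\gamma+1 .
\]
We will construct an $s$-regular chart around $p$. Starting from $\gamma=\alpha$,
finitely many such steps give (a). (If $\beta\le\alpha$, no step is needed.)

By Lemma \ref{Lem::Monotone}, our hypothesis holds with $s$ in place of $\beta$.
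We claim that, in the given chart,
\begin{equation}\label{Eqn::Claim}
  d\lambda^j\in\Co^{s-1}_\loc\quad\text{and}\quad b^j_k\in\Co^s_\loc,
  \qquad1\le j\le n,\ 1\le k\le q .
\end{equation}
For $k\le n$ the function $b^j_k$ is constant. Under (b), the claim is immediate
from Proposition \ref{Prop::Compare} (i) and (iii).

Under (c) or (d) we have $\frac12<\gamma<s$. Thus multiplication by
$\Co^\gamma_\loc$ functions preserves $\Co^{s-1}_\loc$, and Proposition
\ref{Prop::Compare} (ii) gives $\Co^{s-1}_{X,\loc}=\Co^{s-1}_\loc$ for vector
fields and $1$-forms. For $i,j\le n$ and $k\le q$ we have
$\Lie{X_i}\lambda^j=\iota_{X_i}d\lambda^j$, and so
\begin{align}
  2\,d\lambda^j&=\sum_{i=1}^n\lambda^i\wedge\Lie{X_i}\lambda^j,\label{Eqn::dlambda}\\
  X_ib^j_k&=\langle\Lie{X_i}\lambda^j,X_k\rangle
  +\langle\lambda^j,[X_i,X_k]\rangle .\label{Eqn::Leibniz}
\end{align}
All products here are defined, because $2\gamma>1$.

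Under (c), $\Lie{X_i}\lambda^j\in\Co^{s-1}_\loc$. Then \eqref{Eqn::Claim} follows
from \eqref{Eqn::dlambda} and Proposition \ref{Prop::Compare} (i).

Under (d), $[X_i,X_k]\in\Co^{s-1}_\loc$. For $k\le n$ the left side of
\eqref{Eqn::Leibniz} vanishes, so the components of $\Lie{X_i}\lambda^j$ in the
coframe $\lambda^1,\dots,\lambda^n$ are $\Co^{s-1}_\loc$. Hence
$\Lie{X_i}\lambda^j\in\Co^{s-1}_\loc$, and \eqref{Eqn::dlambda} gives
$d\lambda^j\in\Co^{s-1}_\loc$. For $k>n$, \eqref{Eqn::Leibniz} now shows that
$X_ib^j_k\in\Co^{s-1}_\loc$. Lemma \ref{Lem::Lie}, for the frame $X_1,\dots,X_n$
and $t=\gamma$, gives $b^j_k\in\Co^s_\loc$. This proves \eqref{Eqn::Claim} in all
cases.

By \eqref{Eqn::Claim} and Corollary \ref{Cor::Key}, there is a
$\Co^{\gamma+1}_\loc$ change of coordinates $F$ near $0$ with
$dF^i=\sum_jm^i_j\lambda^j$ and $m^i_j\in\Co^s_\loc$. Therefore
\[
  X_kF^i=\sum_{j=1}^nm^i_j\,b^j_k\in\Co^s_\loc,\qquad1\le i\le n,\ 1\le k\le q .
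\]
The coefficients of $F_*X_k$ are the functions $(X_kF^i)\circ F^{-1}$. They are
$\Co^s_\loc$ by \ref{Z4}, since $s\le\gamma+1$. As $\gamma\ge\alpha$, composing
the given chart with $F$ yields a chart of $\Mf$, and this chart is $s$-regular.
\end{proof}

\begin{rmk}
The global form of the theorem follows. Suppose that $\beta\ge\alpha$ and that the
conditions hold at every point. By Proposition \ref{Prop::Compare} (i), the
coordinate functions of one $\beta$-regular chart lie in
$\Co^{\beta+1}_{X,\loc}$, and hence are $\Co^{\beta+1}_\loc$ in any other. So the
$\beta$-regular charts form a $\Co^{\beta+1}$ atlas, compatible with the original
one, in which $X_1,\dots,X_q$ are $\Co^\beta_\loc$.
\end{rmk}

\begin{thebibliography}{BCD11}

\bibitem[Ahl66]{Ahl}
L.~V. Ahlfors, \emph{Lectures on Quasiconformal Mappings}, Van Nostrand, 1966.

\bibitem[BCD11]{BCD}
H.~Bahouri, J.-Y. Chemin, and R.~Danchin, \emph{Fourier Analysis and Nonlinear
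Partial Differential Equations}, Springer, 2011.

\bibitem[BN11]{BN}
H.~Brezis and H.-M. Nguyen, \emph{The Jacobian determinant revisited}, Invent.
Math. \textbf{185} (2011), 17--54.

\bibitem[CET94]{CET}
P.~Constantin, W.~E, and E.~S. Titi, \emph{Onsager's conjecture on the energy
conservation for solutions of Euler's equation}, Comm. Math. Phys. \textbf{165}
(1994), 207--209.

\bibitem[DK81]{DK}
D.~M. DeTurck and J.~L. Kazdan, \emph{Some regularity theorems in Riemannian
geometry}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 249--260.

\bibitem[Mal69]{Mal}
B.~Malgrange, \emph{Sur l'int\'egrabilit\'e des structures presque-complexes},
Symposia Mathematica, Vol.~II, Academic Press, 1969, 289--296.

\bibitem[RT19]{RT}
M.~Reintjes and B.~Temple, \emph{On the optimal regularity implied by the
assumptions of geometry I: connections on tangent bundles}, arXiv:1912.12997.

\bibitem[SS18]{SS}
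B.~Stovall and B.~Street, \emph{Coordinates adapted to vector fields: canonical
coordinates}, Geom. Funct. Anal. \textbf{28} (2018), 1780--1862.

\bibitem[Str21]{Street}
B.~Street, \emph{Coordinates adapted to vector fields II: sharp results}, Amer. J.
Math. \textbf{143} (2021), 1791--1840.

\bibitem[SY21]{SY}
B.~Street and L.~Yao, \emph{Improving the regularity of vector fields},
arXiv:2105.10120.

\bibitem[Tri83]{T1}
H.~Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\bibitem[Tri06]{T3}
H.~Triebel, \emph{Theory of Function Spaces III}, Birkh\"auser, 2006.

\bibitem[Yao22]{Yao}
L.~Yao, \emph{On rough Frobenius-type theorems and their H\"older estimates},
Ph.D. thesis, University of Wisconsin--Madison, 2022, arXiv:2210.09143.

\end{thebibliography}

\end{document}
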